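# A short proof of the Szegő kernel expansion on CR manifolds with circle action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Herrmann–Hsiao–Li expansion of the Fourier components of the Szegő kernel, including its derivative estimates and its Gaussian error near the singular strata. The proof uses a one-line recursion on polynomials and the classical $L^2$ estimate. It assumes no kernel asymptotics. The published statement is false for certain derivatives of order at least two transverse to an intermediate stratum. We prove it wherever it is true, and obtain it from a corrected expansion valid for all differential operators.

## 1. Introduction

### The statement

Let $X$ be a compact connected strongly pseudoconvex CR manifold of dimension $2n+1$, $n\ge1$, with a transversal CR circle action generated by $T$. As in [HHL], the Levi form is positive for the contact form taking the value $1$ on $T$. Fix an invariant metric, with distance $d$ and volume form $dv$.

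A function has *weight $m$* if $u(gx)=g^mu(x)$ for all $g\in S^1$. Let $\mathcal H_m$ be the space of smooth CR functions of weight $m$. Put $S_m=\sum_\nu|u_\nu|^2$, where $(u_\nu)$ is an $L^2(dv)$-orthonormal basis of $\mathcal H_m$.

Let $\mu_q$ be the group of $q$-th roots of unity and $X_q$ the set of points with stabilizer $\mu_q$. Let $p_1<\dots<p_t$ be the values of $q$ that occur. Put
$$
X_{>q}=\bigcup_{q'>q}X_{q'},\qquad d_q(x)=d(x,X_{>q}),\qquad \kappa_q(m)=\sum_{g\in\mu_q}g^m,
$$
with the convention $d_{p_t}=0$ of [HHL]. Thus $\kappa_q(m)=q$ if $q\mid m$, and $\kappa_q(m)=0$ otherwise. The set $X_{>q}$ is a finite union of fixed sets, so it is closed. Hence $X_q$ is an open subset of the fixed submanifold of $\mu_q$, and $X_{p_1}$ is open in $X$.

The main theorem of Herrmann, Hsiao and Li [HHL, Theorem 1.1] asserts that there are $b_j\in C^\infty(X)$ and $\varepsilon>0$ such that
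$$
\Big|P\Big(S_m-\kappa_q(m)\sum_{j<N}m^{n-j}b_j\Big)(x)\Big|
\le C_{N,P}\Big(m^{n-N}+m^{n+\ell/2}e^{-\varepsilon m\,d_q(x)^2}\Big) \tag{1}
$$
for every differential operator $P$ of order $\ell$, every $q$, all $x\in X_q$ and all $m,N\ge1$. This needs a correction.

**Example.** Let $S^1$ act on $X=S^3\subset\mathbb C^2$ by $g(z_1,z_2)=(g^2z_1,g^3z_2)$. The point $x=(1,0)$ lies in $X_2$, at positive distance from $X_3=\{z_1=0\}$. For $m=2k+3$ we have $\kappa_2(m)=0$, so (1) would give $PS_m(x)\to0$ for every $P$.

Now $S_m(x)=0$, because $-1$ fixes $x$ and $m$ is odd. Also $z_1^kz_2\in\mathcal H_m$ has modulus at most $1$, so
$$
S_m(\cos s,\sin s)\ge \cos^{2k}s\,\sin^2s\,/\operatorname{vol}X .
$$
The second $s$-derivative of the left side at $0$ is therefore at least $2/\operatorname{vol}X$ for all $k$. So (1) fails.

Call $P$ *tangential* to $X_q$ if $(Pf)|_{X_q}$ depends only on $f|_{X_q}$. Such a $P$ restricts to a differential operator on $X_q$. For $x\in X_q$, put $\gamma_m(x)=e^{-\varepsilon m\,d_q(x)^2}$ if $q<p_t$, and $\gamma_m(x)=0$ if $q=p_t$.

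**Theorem.** There are invariant functions $b_j\in C^\infty(X)$ and $\varepsilon>0$ with the following properties, for every stratum $X_q$ and every differential operator $P$ of order at most $\ell$.

**(a)** Estimate (1) holds for every $P$ if $q=p_1$, if $q=p_t$, or if $\ell\le1$. On every stratum it holds for tangential $P$ of any order.

**(b)** For arbitrary $P$ there are bounded smooth functions $c_k(\cdot,m)$ on $X_q$, depending on $m$ only modulo $q$, such that for all $x\in X_q$ and $m,N\ge1$,
$$
\Big|PS_m(x)-\sum_{k<N}m^{n+(\ell-k)/2}c_k(x,m)\Big|\le C_{N,P}\,m^{n+\ell/2}\big(m^{-N/2}+\gamma_m(x)\big). \tag{2}
$$

**(c)** Whenever $p_1<q<p_t$, estimate (1) fails for some operator of order two.

At a fixed point $x$, the term $\gamma_m(x)$ decays faster than every power of $m$. Letting $m\to\infty$ in a residue class shows that the $c_k$ are unique. So if (1) is true for a given $P$ and $q<p_t$, it coincides with (2) taken to order $2N+\ell$. The theorem therefore contains every true instance of (1).

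### Earlier proofs

For free actions, (1) is the Bergman kernel expansion of Catlin [C] and Zelditch [Z], whose leading term is due to Tian [T]. Dai, Liu and Ma [DLM] treated orbifolds by heat kernel methods, with an error of type $e^{-c\sqrt m\,d}$; see also [MM, §5.4].

The argument of [HHL] starts from the microlocal kernels of Hsiao and Marinescu [HM]. It glues them using a spectral gap and Sobolev estimates, and then applies a distance comparison from [CHT].

The simplest routes I know in the literature first construct a local reproducing kernel in two variables.

- Berman, Berndtsson and Sjöstrand [BBS] do this with almost holomorphic extensions and a calculus of amplitudes. Ross and Thomas [RT] pass to orbifolds by averaging that kernel over the local group, and obtain Gaussian bounds for the extra terms. The recent paper [KR] follows the same route.
- Hezari, Kelleher, Seto and Xu [HKSX] perturb the Bargmann–Fock kernel on a manifold. They use Bochner coordinates, a combinatorial construction of two-variable coefficients, shrinking cutoffs and three remainder lemmas. Their expansion is stated within distance $O(m^{-1/2})$ of the diagonal.

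Liu and Lu [LL] obtain the expansion on manifolds from Tian's peak sections.

### What is new

I borrow peak sections from [T], the perturbation of a Gaussian weight from [HKSX], and the averaging from [DLM, RT]. The simplification is that **no two-variable kernel is constructed**. We reproduce only one derivative at the centre of the Gaussian.

At the centre, rotation invariance reduces the problem to finite-dimensional linear algebra. The construction becomes the recursion (7), and its error analysis is Taylor's formula and Cauchy–Schwarz. The Gaussian term in (1) is the tail of the resulting peak function. Derivatives of $S_m$ come from changing the first term of the recursion, so no remainder is differentiated with respect to the base point. I have not found the correction to (1) elsewhere.

The proof of (a) and (b) uses four classical results: canonical CR coordinates, the slice theorem, the Bochner–Kodaira formula, and the spectral theorem for elliptic operators. They all enter in §2.

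## 2. Three standard facts

**Lemma 1 (charts).** Let $x_0\in X$ have stabilizer $G$. Then $x_0=[1,0]$ in an invariant neighbourhood $U=(S^1\times B)/G$. Here $B\subset\mathbb C^n$ is a ball about $0$, and $G$ acts by
$$
(e^{i\theta},z)\mapsto(e^{i\theta}g^{-1},L_gz),\qquad L_g\text{ unitary}.
$$
There is a $G$-invariant real function $\phi(z)$ with $\phi_{j\bar k}(0)=\delta_{jk}$ such that $z_1,\dots,z_n$ and $\tau=\theta+i\phi/2$ are CR.

*Proof.* By [BRT], there are CR functions $z_1,\dots,z_n,\tau$ near $x_0$, vanishing at $x_0$, such that $Tz=0$, $T\tau=1$, and $(z,\operatorname{Re}\tau)$ are coordinates. The covectors $dz_j(x_0)$ span the annihilator of $T$ and $T^{0,1}X$. Hence $d(z\circ g)=L_g\,dz$ at $x_0$ for a representation $L$ of $G$.

Replace $z$ and $\tau$ by the averages over $G$ of $L_g^{-1}(z\circ g)$ and $\tau\circ g$. The listed properties persist, and now $z\circ g=L_gz$ and $\tau\circ g=\tau$.

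The function $\phi=2\operatorname{Im}\tau$ depends only on $z$ and is $G$-invariant. Its complex Hessian is a positive multiple of the Levi form. A linear change of $z$ gives $\phi_{j\bar k}(0)=\delta_{jk}$, which makes $L_g$ unitary. Finally, apply the slice theorem to a small ball in the $G$-invariant transversal $\{\operatorname{Re}\tau=0\}$. ∎

We identify $w\in B$ with $[1,w]$, and shrink $B$ so that all data are smooth near its closure. Functions of weight $m$ on $U$ have the form
$$
u=f(z)e^{im\tau},\qquad f(L_gz)=g^mf(z),
$$
and $\bar\partial_bu=e^{im\tau}\bar\partial f$. Write $dv=\rho(z)\,d\lambda(z)\,d\theta/2\pi$, where $\lambda$ is Lebesgue measure and $\rho$ is $G$-invariant. Then
$$
\int_Uu_1\bar u_2\,dv=\frac1{|G|}\int_Bf_1\bar f_2\,e^{-m\phi}\rho\,d\lambda. \tag{3}
$$

**Lemma 2 (distance).** If $w\in B\cap X_q$ and $g\in G\setminus\mu_q$, then $q<p_t$ and $d_q(w)\le C_0|L_gw-w|$, where $C_0$ depends only on the chart.

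*Proof.* Let $w'$ be the orthogonal projection of $w$ onto $\ker(L_g-1)$. Since $G$ is abelian, $w'$ is fixed by $\mu_q$ as well as by $g$. So $w'\in X_{>q}$. Since $L_g-1$ is invertible on the orthogonal complement of its kernel, $|w-w'|\le C|L_gw-w|$. ∎

**Lemma 3 (Kodaira–Hörmander estimate).** There is $C$ such that, for all large $m$ and all smooth $v$ of weight $m$,
$$
\operatorname{dist}_{L^2}(v,\mathcal H_m)\le C\|\bar\partial_bv\|_{L^2}.
$$

*Proof.* A change of metric only changes $C$. So we use the Levi metric, given in each chart by the Kähler form $i\partial\bar\partial\phi$. On forms of weight $m$, the Kohn Laplacian $\Box_b$ is locally the $\bar\partial$-Laplacian for the weight $e^{-m\phi}$. On $(0,1)$-forms, the Bochner–Kodaira formula [MM, §1.4] reads
$$
\Box_b=\bar\nabla^*\bar\nabla+m+\operatorname{Ric}.
$$
Here $\bar\nabla$ is the $(0,1)$-part of the Chern connection, and each term is independent of the chart. Thus $\Box_b\ge1$ on these forms for large $m$.

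On functions of weight $m$, $\Box_b$ differs by the constant $m^2$ from the invariant elliptic operator $\Box_b-T^2$. So it has an orthonormal basis of smooth eigenfunctions, and its kernel $\mathcal H_m$ is finite-dimensional. If $u$ is an eigenfunction with nonzero eigenvalue, then $\bar\partial_bu$ is a nonzero eigenform with the same eigenvalue. That eigenvalue is therefore at least $1$. Expanding $v$ in eigenfunctions proves the lemma. ∎

## 3. The recursion

Fix a chart with $B=\{|z|<5\delta\}$ and a centre $w$ with $|w|<\delta$. Put $h=m^{-1/2}$ and assume $h<\delta$. Constants below may depend on $N$ and on multi-indices, but not on $w$ or $m$.

### Rescaling

Define the holomorphic polynomial $Q$ and the real function $D$ by
$$
Q(w+\xi)=\tfrac12\phi(w)+\sum\phi_j(w)\xi_j+\tfrac12\sum\phi_{jk}(w)\xi_j\xi_k,
$$
$$
D(\xi)=(\phi-2\operatorname{Re}Q)(w+\xi)=\sum\phi_{j\bar k}(w)\xi_j\bar\xi_k+O(|\xi|^3).
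$$
We take $\delta$ so small that
$$
\tfrac34|\xi|^2\le D(\xi)\le\tfrac54|\xi|^2\qquad(|\xi|\le4\delta). \tag{4}
$$

Substitute $z=w+h\zeta$, with $\zeta\in\Omega=\{|\zeta|<4\delta/h\}$. For $u=fe^{im\tau}$ put
$$
F_u(\zeta)=(fe^{-mQ})(w+h\zeta),\qquad W(h,\zeta)=\rho(w+h\zeta)\,e^{-D(h\zeta)/h^2}.
$$
From now on we use the inner product $\langle u,v\rangle=m^n\int_Xu\bar v\,dv$ and its norm $\|\cdot\|$. We also write $\|F\|_W^2=\int_\Omega|F|^2W\,d\lambda$. By (3) and Cauchy's estimates,
$$
\|F_u\|_W\le C\|u\|,\qquad |\partial^\beta F(0)|\le C\|F\|_W\quad\text{if $F$ is holomorphic on }|\zeta|<1. \tag{5}
$$

The identity
$$
D(h\zeta)/h^2=\int_0^1(1-s)\,D''(sh\zeta)(\zeta,\zeta)\,ds
$$
shows that $W$ is smooth in $h$ through $h=0$. Together with (4), it gives
$$
|\partial_h^kW|\le C_k(1+|\zeta|)^{3k}e^{-3|\zeta|^2/4}\qquad(|h\zeta|<4\delta). \tag{6}
$$
The Taylor series of $W$ at $h=0$ has the form
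$$
W_0\sum_{k\ge0}h^kR_k,\qquad W_0=\rho(w)e^{-\sum\phi_{j\bar k}(w)\zeta_j\bar\zeta_k},\qquad R_0=1.
$$
Each $R_k$ is a polynomial in $\zeta,\bar\zeta$ of degree at most $3k$, depending smoothly on $w$. It has the parity of $k$, because $W(-h,-\zeta)=W(h,\zeta)$.

### The polynomials

Rotating $\zeta$ gives the following fact.

> **(O)** For a weight invariant under $\zeta\mapsto e^{is}\zeta$, holomorphic monomials of degree greater than $M$ are orthogonal to all polynomials in $\zeta,\bar\zeta$ of degree at most $M$.

For a polynomial $R$ of degree at most $M$, let $\Pi R$ be its orthogonal projection in $L^2(\mathbb C^n,W_0)$ onto the holomorphic polynomials of degree at most $M$. By (O), $R-\Pi R$ is orthogonal to all holomorphic polynomials, so the choice of $M$ is irrelevant. The map $\Pi$ preserves parity. It depends smoothly on $w$, since it is computed from a finite Gram matrix.

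Fix a multi-index $\alpha$. Let $a_0$ be the homogeneous holomorphic polynomial of degree $|\alpha|$ such that $\int F\bar a_0W_0\,d\lambda=\partial^\alpha F(0)$ for all holomorphic polynomials $F$. It exists by (O). Define
$$
\boxed{\,a_k=-\Pi\,(R_1a_{k-1}+R_2a_{k-2}+\dots+R_ka_0)\,}\qquad(k\ge1). \tag{7}
$$
Each $a_k$ is a holomorphic polynomial, depends smoothly on $w$, and has the parity of $k+|\alpha|$.

Fix $N\ge1$ and put $a=\sum_{k<N}h^ka_k$. Fix also a radial cutoff $\chi\in C_c^\infty(\{|\xi|<4\delta\})$ equal to $1$ on $|\xi|\le3\delta$.

**Lemma 4.** For every holomorphic $F$ on $\Omega$,
$$
\int\chi(h\zeta)\,F\,\bar a\,W\,d\lambda=\partial^\alpha F(0)+O(h^N)\|F\|_W .
$$

*Proof.* Apply Taylor's formula in $h$ to $aW$. By (6),
$$
aW=RW_0+E,\qquad R=\sum_{j+k<N}h^{j+k}R_ja_k,\qquad |E|\le Ch^N(1+|\zeta|)^Me^{-3|\zeta|^2/4},
$$
for some fixed $M\ge\deg R$. The recursion says exactly that $\Pi R=a_0$.

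By (4), $W\ge ce^{-5|\zeta|^2/4}$, so $\int_\Omega|E|^2W^{-1}d\lambda=O(h^{2N})$. By Cauchy–Schwarz, $E$ contributes $O(h^N)\|F\|_W$ to the integral.

In the remaining integral $\int\chi(h\zeta)F\bar RW_0\,d\lambda$, fact (O) lets us replace $F$ by its Taylor polynomial $F^\flat$ of degree $M$. Its coefficients are $O(\|F\|_W)$ by (5). Removing the cutoff now adds a Gaussian tail over $|\zeta|\ge3\delta/h$, which is $O(h^N)\|F\|_W$. What is left is
$$
\int F^\flat\,\bar R\,W_0\,d\lambda=\int F^\flat\,\overline{\Pi R}\,W_0\,d\lambda=\int F^\flat\,\bar a_0\,W_0\,d\lambda=\partial^\alpha F(0).\qquad∎
$$

## 4. Proof of the theorem

Finitely many of the sets $\{|z|<\delta\}\subset U$ cover $X$, so we may work in one chart. Finitely many values of $m$ can be absorbed in the constants, so we take $m$ large. Let $w\in X_q$ with $|w|<\delta$. Note that $S_m$ and $d_q$ are invariant under the action.

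### Step 1. The peak function

Let $K\in\mathcal H_m$ be defined by $\langle u,K\rangle=\partial^\alpha F_u(0)$ for all $u\in\mathcal H_m$. We approximate it by
$$
v=e^{im\tau}\sum_{g\in G}g^{-m}\,\psi(L_gz),\qquad
\psi(z)=\chi(z-w)\,a\Big(\frac{z-w}h\Big)\,e^{mQ(z)}.
$$
Extended by zero outside $U$, this is a smooth function of weight $m$ on $X$.

For $u\in\mathcal H_m$, the $|G|$ terms contribute equally to $\langle u,v\rangle$. So (3), (5) and Lemma 4 give
$$
\langle u,v\rangle=\int\chi(h\zeta)F_u\,\bar a\,W\,d\lambda=\langle u,K\rangle+O(h^N)\|u\|.
$$
Hence the orthogonal projection of $v$ onto $\mathcal H_m$ is within $O(h^N)$ of $K$.

The form $\bar\partial\psi$ is supported where $|z-w|\ge3\delta$, so $\|\bar\partial_bv\|=O(e^{-cm})$ by (4). Lemma 3 now gives
$$
\|K-v\|=O(h^N). \tag{8}
$$

### Step 2. Evaluation at the centre

Let $|\zeta|<1$ and $z=w+h\zeta$. Then $|L_gz-w|<3\delta$ for every $g\in G$, so all the cutoffs equal $1$. Thus
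$$
F_v(\zeta)=\sum_{g\in G}g^{-m}\,a(\zeta_g)\,e^{m(Q(L_gz)-Q(z))},\qquad \zeta_g=L_g\zeta+\frac{L_gw-w}{h},
$$
and each term is holomorphic in $\zeta$.

If $g\in\mu_q$, then $L_g$ fixes $w$ and preserves $\phi$, so it preserves $Q$. The term is $g^{-m}a(L_g\zeta)$.

If $g\notin\mu_q$, the invariance of $\phi$ shows that the term has modulus
$$
|a(\zeta_g)|\,e^{m(D(h\zeta)-D(h\zeta_g))/2}\le Ce^{-|\zeta_g|^2/4}\le C'e^{-m|L_gw-w|^2/8}\le C'\gamma_m(w).
$$
The three inequalities use, in turn, (4), the bound $m|L_gw-w|^2\le2|\zeta_g|^2+2$, and Lemma 2. We take $\varepsilon$ to be the least value of $1/(8C_0^2)$ over the charts. It is independent of $N$ and $\alpha$.

By Cauchy's estimates, the derivatives of the terms with $g\notin\mu_q$ at $0$ are also $O(\gamma_m(w))$. By (5) and (8), $\partial^\beta F_K(0)=\partial^\beta F_v(0)+O(h^N)$.

Let $(u_\nu)$ be a basis of $\mathcal H_m$ that is orthonormal for $\langle\cdot,\cdot\rangle$, and write $F_\nu=F_{u_\nu}$. Since $K=\sum_\nu\overline{\partial^\alpha F_\nu(0)}\,u_\nu$, we have proved
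$$
\partial^\beta\bar\partial^\alpha\Big(\sum_\nu|F_\nu|^2\Big)(0)=\partial^\beta F_K(0)
=\sum_{k<N}h^k\sum_{g\in\mu_q}g^{-m}\,\partial^\beta(a_k\circ L_g)(0)+O\big(h^N+\gamma_m(w)\big). \tag{9}
$$

### Step 3. Proof of (b)

By the definitions,
$$
S_m(w+h\zeta)=m^n\,e^{-D(h\zeta)/h^2}\sum_\nu|F_\nu(\zeta)|^2. \tag{10}
$$
The $\zeta$-derivatives of the exponential at $0$ are polynomials in $h$, with coefficients smooth in $w$.

At the point $[e^{i\theta},w]$, the operator $P$ acts on invariant functions as
$$
\sum_{|\alpha|+|\beta|\le\ell}P_{\alpha\beta}(\theta,w)\,h^{-|\alpha|-|\beta|}\,\partial_\zeta^\beta\bar\partial_\zeta^\alpha\big|_{\zeta=0},
$$
with bounded smooth coefficients. Apply this to (10), and use Leibniz's rule and (9). We find that $m^{-n}h^\ell PS_m$ equals $\sum_{k<N}h^kc_k+O(h^N+\gamma_m)$.

The $c_k$ are bounded, smooth and independent of $N$. They depend on $m$ only through the numbers $g^{-m}$, $g\in\mu_q$. By uniqueness they agree on overlapping charts. This proves (2).

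### Step 4. Proof of (a)

*The case $P=1$.* Taking $\alpha=\beta=0$ in (9) and (10) gives
$$
m^{-n}S_m(w)=\kappa_q(m)\sum_{k<2N}h^ka_k(0)+O\big(h^{2N}+\gamma_m(w)\big).
$$
By parity, $a_k(0)=0$ for odd $k$. Put
$$
b_j(w)=a_{2j}(0).
$$
The recursion does not involve $q$, so $b_j$ is smooth on the whole ball $|w|<\delta$. Letting $m\to\infty$ through multiples of $q$ shows that $b_j(w)$ is determined by the values $S_m(w)$. So these functions patch to an invariant $b_j\in C^\infty(X)$, and (1) holds for $P=1$.

*Tangential $P$.* Let $P^{\mathsf T}$ be the transpose of $P$ on $X_q$, and let $\eta\in C_c^\infty(X_q)$. On the support of $\eta$, the term $\gamma_m$ is uniformly $O(m^{-\infty})$. So the case $P=1$ gives
$$
\int_{X_q}\eta\,PS_m=\int_{X_q}(P^{\mathsf T}\eta)\,S_m\sim\kappa_q(m)\sum_jm^{n-j}\int_{X_q}\eta\,Pb_j .
$$
Compare this with (2) in each residue class of $m$. Since $\eta$ is arbitrary, $c_{\ell+2j}=\kappa_q(m)Pb_j$, and all other $c_k$ vanish. Then (2), with $2N+\ell$ in place of $N$, gives (1).

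*The case $q=p_1$.* The stratum is open, so every $P$ is tangential.

*The case $\ell\le1$.* Average the vector field part of $P$ over $\mu_q$. The result is tangent to $X_q$, and it has the same effect on invariant functions at points of $X_q$. So the tangential case applies.

*The case $q=p_t$.* Here $d_q=0$, so (1) only requires $PS_m=O(m^{n+\ell/2})$. This follows from (2).

### Step 5. Proof of (c)

Take a chart centred at $x\in X_q$, so that $G=\mu_q$, and take $w=0$. By the principal orbit theorem, $X_{p_1}$ is dense. Since $q>p_1$, the representation $L$ is therefore nontrivial. After a unitary change of coordinates, $(L_gz)_1=g^sz_1$ with $q\nmid s$.

Let $m\equiv s\pmod q$. Then $\kappa_q(m)=0$ and every $F_\nu(0)=0$. For $\alpha=\beta=(1,0,\dots,0)$ we have $a_0=b_0(x)\zeta_1$, where $b_0(x)=1/\int W_0\,d\lambda>0$. So (9) and (10) give
$$
\partial_{z_1}\partial_{\bar z_1}S_m(x)=q\,b_0(x)\,m^{n+1}+O(m^{n+1/2}).
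$$
Since $q<p_t$, we have $d_q(x)>0$, and (1) would make this $O(m^{-\infty})$. ∎

## 5. Remarks

**The step in [HHL] that needs the restriction.** In [HHL, §4.4] an integral over the circle is reduced to one period using $e^{2\pi i/q}x=x$. This identity holds on $X_q$, but it cannot be differentiated in directions transverse to $X_q$.

**The coefficients.** The recursion computes every $b_j$, beginning with $b_0=\det(\phi_{j\bar k})/(\pi^n\rho)$. In a chart centred at $x$, it shows that $b_j(x)$ depends only on the germs of $\rho$ and of $D=|z|^2+O(|z|^3)$.

These germs also occur for a positive metric on $\mathcal O(1)\to\mathbb{CP}^n$ with a suitable volume form. Indeed, for small $s>0$ one can take the potential
$$
\log(1+|z|^2)+\chi(z/s)\big(D(z)-\log(1+|z|^2)\big),
$$
whose second term is $O(s)$ in $C^2$. A comparison of this kind is also used in [PS]. Applying the theorem to the associated circle bundle identifies $2\pi b_j$ with the usual Bergman kernel coefficient. The curvature formulas for $b_1$ and $b_2$ in [HHL, Theorem 1.6] then follow, as they do there, from the known formulas on manifolds [HM, MM2]. Those formulas play no part in the proof above.
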